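# The largest radius of convergence of the non-backtracking generating function of a digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noferini and Quintana proved that the non-backtracking generating function of a strongly connected digraph has radius of convergence less than 1 exactly when the underlying graph has cycle rank $c\ge2$. We make this quantitative and sharp. For $n\ge54$ vertices and $2\le c\le\binom{\lfloor n/2\rfloor+1}{2}$ we determine the largest possible radius exactly, and for $c\ge3$ we find all extremal digraphs. For every larger $c$ we give matching asymptotic bounds. The main step determines the minimum spectral radius of a strongly connected digraph with $n$ vertices and $n-1+c$ arcs in the first range, extending the known cases $c\le3$.

## 1. Introduction

Digraphs are finite, have no multiple arcs, and have no loops unless stated otherwise. *Strong* means strongly connected. *Oriented* means that there is no pair of opposite arcs.

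Let $p_k$ be the matrix counting non-backtracking walks of length $k$ in a digraph $G$. Let $r(G)$ be the radius of convergence of $\sum_k p_kt^k$. The Hashimoto matrix $B(G)$ is indexed by arcs, with $B_{ef}=1$ if $ef$ is a non-backtracking walk and $B_{ef}=0$ otherwise. The matrices $p_k$ and $B^{k-1}$ have the same sum of entries, so
$$r(G)=1/\rho(B(G)),$$
where $\rho$ denotes spectral radius. If $G$ is oriented, no walk backtracks, and $\rho(B(G))=\rho(A(G))$ for the adjacency matrix $A(G)$.

For a strong digraph $G$ on $n$ vertices, let $H(G)$ be its underlying simple graph, called the *undirectization* in [NQ]. The *cycle rank* of $G$ is $c=|E(H(G))|-n+1$. For $2\le c\le\binom{n-1}2$, put
$$R(n,c)=\max\{r(G): G\text{ is strong, with } n \text{ vertices and cycle rank } c\}.$$

### Previous results

The main theorem of Noferini and Quintana [NQ, Section 3] extends the undirected case in [GHN]. For a strong digraph it says that $r=\infty$, $r=1$ or $r<1$ according as $c=0$, $c=1$ or $c\ge2$. In the last case it identifies $r$ with the smallest positive eigenvalue of the deformed graph Laplacian. In terms of $n$ and $c$ it gives only $R(n,c)<1$.

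More is known about the adjacency spectral radius $\rho$ of a strong digraph with $n$ vertices and $n-1+c$ arcs.

- An argument of Ham and Song [HS] gives $\rho^n\ge c$.
- Lin and Shu [LS] found the minimum for $c=2$; see also Li and Zhou [LZ].
- Klech [Kl] found the minimum for $c=3$ in 2026, by classifying all such digraphs. It is the reciprocal of the positive root of $t^n+2t^{n-1}=1$.
- At the dense extreme, Kirkland [Ki] found the minimum among strong tournaments.

I know of no earlier result giving the exact minimum for a fixed $c\ge4$ and large $n$.

### New results

Write
$$c=\frac{K(K+1)}2+s,\qquad 1\le s\le K+1,\qquad \ell=n-K .$$
Let $t_*$ be the positive solution of $P(t)=1$, where
$$P(t)=t^n+2t^{n-1}+\dots+Kt^{n-K+1}+s\,t^{\ell}.$$

On the path $0\to1\to\dots\to n-1$, a *backward arc* $j\to i$ with $i<j$ closes a cycle of length $j-i+1$. We call this number the *length* of the arc. A *staircase* consists of the path and $c$ backward arcs that are as long as possible. It contains all backward arcs of length greater than $\ell$, and any $s$ of the $K+1$ backward arcs of length $\ell$.

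Call $(n,c)$ *admissible* if $c\ge2$, $n\ge2K+2$, and at least one of the following holds:
$$n\ge54,\qquad n\ge2K+15,\qquad c\le3 .$$
The condition $n\ge 2K+2$ is equivalent to $c\le\binom{\lfloor n/2\rfloor+1}{2}$.

**Theorem 1.** If $(n,c)$ is admissible, then $R(n,c)=t_*$. If also $c\ge3$, the digraphs attaining the maximum are exactly those obtained from a staircase by adding the reverses of any set of its path arcs.

**Theorem 2.** Let $(n,c)$ be admissible. Every strong digraph $D$ with $n$ vertices and $n-1+c$ arcs, loops allowed, satisfies $\rho(A(D))\ge1/t_*$. Equality holds exactly for the staircases.

**Theorem 3.** There is an absolute constant $C>0$ such that, whenever $\binom{\lfloor n/2\rfloor+1}{2}<c\le\binom{n-1}2$,
$$C\,\frac{\ell^2}{\log\ell}\ \le\ R(n,c)^{-\ell}\ \le\ e^2\,\frac{\ell^2}{\log \ell}.$$

For example, if $c\sim\alpha n^2$ with $1/8<\alpha<1/2$, then
$$\log\frac1{R(n,c)}\sim\frac{2\log n}{(1-\sqrt{2\alpha})\,n},$$
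whereas the Ham–Song bound has the form $(2+o(1))(\log n)/n$.

The results also apply to the other generating functions in [NQ].

**Corollary 4.** Let $G$ be a digraph having a strong component with $n$ vertices and cycle rank $c\ge2$.

1. We have $r(G)\le R(n,c)\le c^{-1/n}$.
2. The backtrack-downweighted series, in which each backtrack receives a fixed factor in $[0,1]$, has radius at most $R(n,c)$.
3. Give the arcs positive weights $\omega$. Let $\omega_0$ be the minimum of $\sqrt{\omega(e)\omega(f)}$ over non-backtracking walks $ef$. Then the weighted non-backtracking series has radius at most $R(n,c)/\omega_0$.

In each part, $R(n,c)$ cannot be replaced by a smaller number.

Part 3 sharpens the bound $r<1/\omega_0$ of [NQ, Section 5].

The range of Theorem 1 is essentially optimal: for even $n$, the formula already fails at $c=\binom{n/2+1}2+2$ (Remark 6). Finitely many pairs $(n,c)$, all with $n\le53$, are covered by neither Theorem 1 nor Theorem 3. For these we prove only Corollary 4.

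## 2. Preliminaries and the case $c\le3$

We use two standard consequences of the Perron–Frobenius theorem. Let $M\ge0$ be irreducible.

- If $x>0$ and $Mx\le\lambda x$, then $\rho(M)\le\lambda$, with strict inequality unless $Mx=\lambda x$.
- Every proper principal submatrix of $M$ has spectral radius less than $\rho(M)$.

**Lemma 5.** Let $D$ consist of the path $0\to\dots\to n-1$ and backward arcs of lengths $\ell_1,\dots,\ell_c$, all greater than $n/2$. Then $1/\rho(A(D))$ is the positive solution of $\sum_i t^{\ell_i}=1$.

*Proof.* A directed cycle with smallest vertex $i$ and largest vertex $j$ must follow the path from $i$ to $j$, and then use the arc $j\to i$. So cycles correspond to backward arcs. Any two of them meet, and hence $\det(I-tA)=1-\sum_i t^{\ell_i}$. ∎

In particular, staircases have spectral radius $1/t_*$ when $(n,c)$ is admissible.

**Remark 6.** Let $n\ge6$ be even and let $c=\binom{n/2+1}2+2$, so that $\ell=n/2$ and $s=2$. Choose the staircase whose two cycles of length $n/2$ are disjoint. Then $\det(I-tA)=1-P(t)+t^n$, which is positive on $[0,t_*]$. Hence $R(n,c)>t_*$.

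### Setting for Theorem 2

Until the end of Section 3, let $D$ be as in Theorem 2. Put $\rho=\rho(A(D))>1$ and $t=1/\rho$. **We assume that $P(t)\ge1$.** It suffices to deduce that $D$ is a staircase.

Let $x$ be the Perron vector, scaled to have minimum entry 1, so that
$$\rho x_u=\sum_{u\to w}x_w .$$
Let $T$ be a breadth-first spanning out-tree rooted at a vertex with entry 1. Exactly $c$ arcs lie outside $T$. Multiplying the equation at $u$ by $t^{\operatorname{depth}(u)+1}$ and summing over $u$ gives
$$1=\sum_{(u\to w)\notin T}t^{\operatorname{depth}(u)+1}x_w. \tag{1}$$
This identity holds for every strong digraph with $c\ge1$. Each term is at least $t^n$, which gives the Ham–Song bound $\rho^n\ge c$.

### Proof of Theorem 2 for $c\in\{2,3\}$

These cases are known [LS, Kl]; we include a short proof. Here $n\ge4$ and $P(t)=t^n+(c-1)t^{n-1}$. Thus $3t^3\ge1$, and $\rho<3/2$.

If all depths are at most $n-2$, then (1) gives $1\ge ct^{n-1}>P(t)$, a contradiction. So $T$ is a directed path $v_0\dots v_{n-1}$, and every other arc $v_j\to v_i$ has $i\le j$.

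If one of these arcs has $j\le n-3$, then $1\ge t^{n-2}+(c-1)t^n>P(t)$, again a contradiction. Therefore $x_{v_i}=\rho^i$ for $i\le n-2$.

An arc $v_j\to v_i$ with $i\le n-2$ now contributes $t^{j-i+1}$ to (1). If $v_{n-1}$ has a loop, it also has another out-arc. In that case $x_{v_{n-1}}\ge1/(\rho-1)>\rho$, and the loop contributes more than $t^{n-1}$. Hence (1) gives $1\ge P(t)$, with equality only for a staircase. ∎

## 3. Proof of Theorem 2 for $K\ge2$

We count arcs by comparing the Perron entries of their heads with a threshold that grows along a search of $D$. The $K+1$ vertices with the smallest entries are treated separately.

### 3.1. Numerical facts

Write $y_+=\max(y,0)$, and define
$$a_k=\sum_{i=1}^k(k+1-i)t^i,\qquad g_k=\sum_{i=1}^k(1-t^i)=(\rho-1)a_k,\qquad \gamma(z)=\sum_{i\ge0}(1-\rho^iz)_+ .$$
Then $P(t)=t^\ell(s+a_K)$ and $g_1+\dots+g_K=K(K+1)/2-a_K$. Our assumption $P(t)\ge1$ is therefore equivalent to
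$$c\ \ge\ \rho^\ell+g_1+\dots+g_K. \tag{2}$$
We shall prove the reverse inequality and examine equality.

**Lemma 7.** We have $\rho\le6/5$, and $a_k>\rho^k$ for $3\le k\le K$.

*Proof.* The coefficients of $P$ are at most $K+1$, so $P(5/6)<6(K+1)(5/6)^\ell$.

- If $n\ge2K+15$, this is at most $30(5/6)^{19}<1$.
- If $n\ge54$ and $n\ge 2K+2$, it is at most $3n(5/6)^{n/2+1}\le162(5/6)^{28}<1$.

Hence $t>5/6$.

Suppose that $a_k\le\rho^k$ for some $3\le k\le K$. Since $a_k\ge\binom{k+1}2t^k$, we get $\binom{k+1}2\le\rho^{2k}\le1.44^k$. This is false for $3\le k\le9$. So $k\ge10$, and
$$\rho^{2k}\ge55>e^4>(1+2/k)^{2k}.$$

Put $b_i=t+\dots+t^i$, so that $a_j=b_1+\dots+b_j$. Since $b_i/i$ decreases, $a_j\ge jb_{j+1}/2$. For $j\ge k$ it follows that $a_{j+1}\le(1+2/j)a_j<\rho a_j$. Thus $a_{K+1}<\rho^{K+1}$, and
$$P(t)\le t^\ell(K+1+a_K)=t^{\ell-1}a_{K+1}<t^{\ell-K-2}\le1 ,$$
a contradiction. ∎

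**Lemma 8.** Let $h\ge1$ be an integer, $t^{h-1}\le z\le1$, and $1\le\sigma\le\rho$. Then
$$\gamma(z/\sigma)-\gamma(z)\le(1-1/\sigma)(1+t+\dots+t^{h-1}).$$

*Proof.* We may assume $\sigma>1$. Let $q\ge0$ be the largest integer with $y:=\rho^qz<\sigma$. Then $q\le h-1$. In both sums, the terms with $i>q$ vanish. For $i<q$ we have $\rho^iz<1$. Therefore
$$\gamma(z/\sigma)-\gamma(z)=\min(1,y)-\frac y\sigma+\Bigl(1-\frac1\sigma\Bigr)y\,(t+\dots+t^q).$$
For fixed $q$, the right side increases in $y$ for $y\le1$. It is non-increasing for $y\ge1$, because $(\sigma-1)(t+\dots+t^q)\le(\sigma-1)/(\rho-1)\le1$. Its value at $y=1$ is $(1-1/\sigma)(1+t+\dots+t^q)$. ∎

### 3.2. Low and high vertices

Label the vertices $0,\dots,n-1$ so that $1=x_0\le\dots\le x_{n-1}$, and root $T$ at $0$. Call $0,\dots,K$ *low*. Call the other vertices *high*; there are $N=\ell-1\ge K+1$ of them.

Every arc $u\to w$ satisfies $x_w\le\rho x_u$, with equality exactly when $u$ has out-degree one. For $k<n-1$, some arc leaves $\{0,\dots,k\}$. Hence
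$$x_{k+1}\le\rho x_k\qquad\text{and}\qquad x_k\le\rho^k .$$
Since $\rho^3<2$, the vertices $0,1,2$ have out-degree one.

Call a low vertex $k$ *rising* if it has an out-neighbour $w$ with $x_w\ge x_k$. The vertices $0,1,2$ are rising. Put $\xi_k=x_k$ if $k$ is rising, and $\xi_k=\xi_{k-1}$ otherwise.

For $k\le K$, an arc leaving $\{0,\dots,k\}$ starts at a rising vertex, so its head has entry at most $\rho\xi_k$. Consequently
$$\xi_{k-1}\le\xi_k\le x_k\le\rho\,\xi_{k-1}\qquad(1\le k\le K). \tag{3}$$

Put $\theta=\xi_K$. List all vertices in order of non-decreasing depth in $T$, and let $u_1,\dots,u_N$ be the high vertices in this order. The parent of $u_i$ is either low or equal to some $u_j$ with $j<i$. By induction,
$$\theta\le x_{u_i}\le\rho^i\theta. \tag{4}$$

### 3.3. Counting the arcs

Define thresholds
$$\pi_i=\max(1,t^{N-i}\theta)\qquad(0\le i\le N).$$
Then $\pi_0=1$, $\pi_N=\theta$, and $\pi_{i-1}\le \pi_i\le\rho \pi_{i-1}$.

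For a high vertex, put $\pi^-(u_i)=\pi_{i-1}$ and $\pi^+(u_i)=\pi_i$. For a low vertex $u$ preceded in the list by exactly $i$ high vertices, put $\pi^-(u)=\pi^+(u)=\pi_i$. Define
$$\chi(u)=\sum_{u\to w}\max\Bigl(1,\frac{x_w}{\pi^+(u)}\Bigr)-\max\Bigl(1,\frac{x_u}{\pi^-(u)}\Bigr).$$

For a tree arc $u\to w$ we have $\pi^+(u)\le \pi^-(w)$. Its term is therefore at least the term subtracted in $\chi(w)$. The term subtracted at the root is 1, and each of the $c$ other arcs contributes at least 1. Hence
$$c-1\le\sum_u\chi(u). \tag{5}$$

Using $\max(1,y)=y+(1-y)_+$ and the eigenvector equation, we get
$$\chi(u_i)=x_{u_i}\Bigl(\frac\rho{\pi_i}-\frac1{\pi_{i-1}}\Bigr)+\sum_{u_i\to w}\Bigl(1-\frac{x_w}{\pi_i}\Bigr)_+ .$$

The coefficient of $x_{u_i}$ is non-negative. By (4), the first terms sum over $i$ to at most
$$\theta\sum_{i=1}^N\Bigl(\frac{\rho^{i+1}}{\pi_i}-\frac{\rho^i}{\pi_{i-1}}\Bigr)=\rho^\ell-\rho\theta. \tag{6}$$

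In the second term only vertices $w<K$ contribute, since $\pi_i\le x_K$. Each occurs at most once, since there are no multiple arcs. Its contribution is zero if $\pi_i=1$, and in every case is at most $(1-\rho^{N-i}\xi_w/\theta)_+$. So the second terms sum to at most $\sum_{w<K}\gamma(\xi_w/\theta)$.

Combining these bounds with (5) gives
$$c\le\rho^\ell+E_K,\qquad\text{where}\quad E_k=1-\rho\xi_k+\sum_{j\le k}\chi(j)+\sum_{j<k}\gamma(\xi_j/\xi_k). \tag{7}$$

### 3.4. The low vertices

**Lemma 9.** Let $k$ be low. If $k$ is rising, then $\chi(k)\le(\rho-1)x_k$. Otherwise $\chi(k)<g_k$.

*Proof.* Write $\pi=\pi^\pm(k)\ge1$. The function $\varphi(y)=\max(1,y/\pi)$ is 1-Lipschitz, and $\varphi(y)\le y$ for $y\ge1$.

Suppose that $k\to w$ and $x_w\ge x_k$. Then $\varphi(x_w)-\varphi(x_k)\le x_w-x_k$. The other out-neighbours contribute at most $\rho x_k-x_w$. This proves the first claim.

Now suppose that $k$ is not rising, so $k\ge3$. Let $d$ be its out-degree. If $\pi\ge x_k$, then $\chi(k)=d-1$. For $1\le \pi\le x_k$, the expression defining $\chi(k)$ is convex in $1/\pi$, with endpoint values $(\rho-1)x_k$ and $d-1$. It suffices to show that both are less than $g_k$.

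By Lemma 7, $(\rho-1)x_k\le(\rho-1)\rho^k<(\rho-1)a_k=g_k$.

All out-neighbours of $k$ lie in $\{0,\dots,k-1\}$, and $x_{k-i}\ge t^ix_k$. Since $t^2+t^3\ge275/216>\rho$, the vertices $k-2$ and $k-3$ are not both out-neighbours. Hence
$$d-\rho=\sum_{k\to w}\Bigl(1-\frac{x_w}{x_k}\Bigr)\le g_k-(1-t^2).$$
Finally, $1-t^2=(\rho-1)(t+t^2)>\rho-1$. So $d-1<g_k$. ∎

**Lemma 10.** We have $E_K\le g_1+\dots+g_K$. Equality implies $x_k=\xi_k=\rho^k$ for all $k\le K$.

*Proof.* We first bound $E_2$. Put $y=x_2\in[1,\rho^2]$. The vertices $0,1,2$ are rising, and
$$\gamma(1/y)=1-1/y+(1-\rho/y)_+,\qquad \gamma(x_1/y)=1-x_1/y .$$
Lemma 9 gives
$$E_2\le\rho+2-y-\frac1y+\Bigl(1-\frac\rho y\Bigr)_+-\Bigl(\frac1y+1-\rho\Bigr)x_1 .$$
The last bracket is positive, so we may replace $x_1$ by its lower bound $\max(1,ty)$. The resulting function of $y$ is continuous. Its derivative is $2/y^2-1$ on $(1,\rho)$, and $(1+\rho)/y^2-t$ on $(\rho,\rho^2)$. Both are positive, because $\rho^3<2$. Its value at $y=\rho^2$ is $3-2t-t^2=g_1+g_2$. Thus $E_2\le g_1+g_2$, with equality only if $x_2=\rho^2$ and $x_1=\rho$.

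Now let $3\le k\le K$. If $k$ is not rising, then $E_k-E_{k-1}=\chi(k)<g_k$.

If $k$ is rising, put $\sigma=\xi_k/\xi_{k-1}\in[1,\rho]$. By (3), Lemma 8 applies for each $j<k$ with $z=\xi_j/\xi_{k-1}$ and $h=k-j$. As $\gamma(1)=0$, the sum of the $\gamma$-terms increases by at most
$$(1-1/\sigma)\sum_{h=1}^k(1+t+\dots+t^{h-1})=(1-1/\sigma)\rho a_k .$$
Together with Lemma 9, this gives
$$\begin{aligned}E_k-E_{k-1}&\le-\rho\xi_k+\frac{\rho\xi_k}\sigma+(\rho-1)\xi_k+\Bigl(\rho-\frac\rho\sigma\Bigr)a_k\\ &=g_k-\Bigl(\frac\rho\sigma-1\Bigr)(a_k-\xi_k).\end{aligned}$$
By Lemma 7, $a_k>\rho^k\ge\xi_k$. So $E_k-E_{k-1}\le g_k$, with equality only if $\sigma=\rho$. ∎

### 3.5. Equality

By (2), (7) and Lemma 10,
$$c\le\rho^\ell+E_K\le\rho^\ell+g_1+\dots+g_K\le c .$$
So $P(t)=1$, and equality holds in (5), in the estimate (6), and in Lemma 10. This is true however ties were broken in the labelling.

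In particular, $x_k=\rho^k$ for $k\le K$, $\theta=\rho^K$, and $\pi_i=\rho^{(i-N+K)_+}$. For $i\le N-K$, the coefficient of $x_{u_i}$ in $\chi(u_i)$ is $\rho-1>0$. Equality in the estimate (6) therefore gives
$$x_{u_i}=\rho^i\theta\qquad(1\le i\le N-K). \tag{8}$$
This range includes $i=1$.

*The low vertices form a path.* For $k<K$, an arc leaving $\{0,\dots,k\}$ ends at a vertex with entry at least $\rho^{k+1}$. It must therefore be the only out-arc of $k$, and its head has entry exactly $\rho^{k+1}$. So the list begins $0,1,\dots,K-1,w$, where $x_w=\theta$. By (8), $w\ne u_1$, and hence $w=K$.

Any vertex with entry $\theta$ could have been labelled $K$. Thus $w$ is the only such vertex, and every high vertex has entry greater than $\theta$.

*The whole tree is a path.* Put $u_0=K$. We show that the parent of $u_i$ is $u_{i-1}$.

- For $1\le i\le N-K$, this follows from (8). It also follows that $u_{i-1}$ has out-degree one.
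- For $i=N-K+1$, every earlier vertex except $u_{i-1}$ has had its only out-arc identified already.
- For $i\ge N-K+2$, we have $x_{u_i}>\pi_{i-1}>\pi_{i-2}$. Equality in (5) forces the parent $u$ to satisfy $\pi^+(u)=\pi_{i-1}$, so $u=u_{i-1}$.

Thus $T$ is the path $0,\dots,K,u_1,\dots,u_N$.

*The other arcs are long.* Every arc outside $T$ starts at some $u_i$ with $i\ge N-K$. By equality in (5), its head has entry at most $\pi_i$. The head is therefore a low vertex $j\le i-N+K$. The arc is a backward arc of length $K+i-j+1\ge N+1=\ell$.

Let $\ell_1,\dots,\ell_c$ be the lengths of these arcs. Lemma 5 gives $\sum_i t^{\ell_i}=1=P(t)$. Since $P(t)$ is the corresponding sum over $c$ longest backward arcs, and $t<1$, the digraph $D$ is a staircase. This proves Theorem 2. ∎

## 4. Non-backtracking walks

The next proposition reduces the non-backtracking problem to the adjacency problem, for all $n$ and $c\ge2$.

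**Proposition 11.** Let $G$ be strong, with $n$ vertices and cycle rank $c\ge2$. There is a strong oriented digraph $D$ with $n$ vertices and $n-1+c$ arcs such that
$$\rho(A(D))\le\rho(B(G)).$$
If $H(G)$ has no bridge, $D$ can be chosen as a spanning subdigraph of $G$. If $H(G)$ has a bridge, $D$ can be chosen so that either the inequality is strict or $D$ has a directed cycle of length at most $n/2$.

*Proof.* Call an edge of $H=H(G)$ *two-way* if both its arcs are in $G$. Every bridge is two-way.

*Step 1: orient the non-bridges.* If a two-way edge $uv$ is not a bridge, one of its arcs can be deleted without destroying strong connectivity. This is due to Boesch and Tindell [BT], and we recall the proof.

If neither arc can be deleted, there are vertex sets $S$ and $S'$ whose only outgoing arcs are $u\to v$ and $v\to u$, respectively. No arc leaves $S\cap S'$ or $S\cup S'$. So $S$ and $S'$ partition the vertex set, and $uv$ is a bridge.

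Deleting arcs does not increase $\rho(B)$. We may thus assume that the two-way edges are exactly the bridges. If there are none, take $D=G$.

*Step 2: remove leaves.* If $H$ has a leaf, delete it and use induction on $n$ to obtain a digraph $D'$ on $n-1$ vertices. Let $x$ be its Perron vector and $\rho'>1$ its spectral radius. Form $D$ by subdividing an arc $u\to w$, and give the new vertex the entry $x_w/\rho'$. Then $A(D)x\le\rho'x$, with strict inequality at $u$. So $\rho(A(D))<\rho'\le\rho(B(G))$.

*Step 3: $H$ has a bridge but no leaf.* Deleting the bridges leaves strong oriented *pieces*. These are the nodes of a tree whose edges are the bridges. Each leaf piece has more than one vertex.

We claim that $B(G)$ is irreducible. After crossing a bridge by an arc $e$, a walk can continue along bridges to a piece with more than one vertex, go round a directed cycle there, and retrace its steps. This gives a non-backtracking walk from $e$ to its reverse. Inserting such detours makes any walk non-backtracking without changing its first and last arcs. This proves the claim.

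Let $X>0$ satisfy $B(G)X=\lambda X$, where $\lambda=\rho(B(G))$. Among the arcs inside pieces, choose $e_0$ with $X_{e_0}$ minimal. Let $v$ be its head and $Z_0$ its piece.

From each bridge keep only the arc pointing away from $Z_0$. This gives an oriented digraph $D_0$ with $n-1+c$ arcs, in which $v$ reaches every vertex. Let $x_u$ be the minimum of $X_e$ over the arcs $e$ of $D_0$ entering $u$. Since no walk in $D_0$ backtracks,
$$\sum_{(u\to w)\in D_0}x_w\ \le\sum_{(u\to w)\in D_0}X_{u\to w}\ \le\ \lambda x_u. \tag{9}$$

For each leaf piece $Z\ne Z_0$, let $z$ be the vertex at which its bridge enters. Choose an arc $f_Z=(a\to z)$ inside $Z$, and replace it by $a\to v$. Call the result $D$.

The digraph $D$ is oriented, since $a$ had no neighbour outside $Z$. It is also strong. Indeed, $v$ still reaches every vertex, and every vertex outside $Z_0$ reaches one of the chosen vertices $a$, and hence $v$.

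Since $x_v\le X_{e_0}\le X_{f_Z}$, the second inequality in (9) gives $A(D)x\le\lambda x$. So $\rho(A(D))\le\lambda$, and the inequality is strict if some $X_{f_Z}$ exceeds $X_{e_0}$.

Otherwise, fix a leaf piece $Z\ne Z_0$. Either $e_0$ or $f_Z$ may then serve as the minimal arc in the construction. One of the pieces $Z_0$ and $Z$ has at most $n/2$ vertices, and we use the arc in that piece. The resulting $D$ contains this piece intact, so it has a directed cycle of length at most $n/2$. ∎

**Proof of Theorem 1.** Proposition 11 and Theorem 2 give $R(n,c)\le t_*$. Staircases are oriented because $\ell\ge3$, so they attain this value.

Let $c\ge3$ and $r(G)=t_*$. Any $D$ given by Proposition 11 attains equality in Theorem 2. It is therefore a staircase, and all its cycles are longer than $n/2$. So $H(G)$ has no bridge, and $G$ is obtained from a staircase $D$ by adding reverses of some arcs.

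Suppose $G$ contains the reverse $i\to j$ of a backward arc $j\to i$. In $D$, the vertex $i$ has another in-arc and $j$ has another out-arc; for $i=0$ or $j=n-1$ this uses $c\ge3$. Hence the Hashimoto matrix of $D+(i\to j)$ is irreducible. It has $B(D)$ as a proper principal submatrix, so $r(G)<t_*$, a contradiction.

Conversely, suppose only reverses of path arcs are added. Suppose one of them occurs in a cyclically non-backtracking closed walk, and take a maximal run of reversed path arcs in that walk. The run must be preceded and followed by backward arcs of $D$. It therefore starts at a position at most $K$ and ends at a position at least $\ell-1>K$. This is impossible, since positions decrease along the run. Hence $\operatorname{tr}B(G)^k=\operatorname{tr}B(D)^k$ for all $k\ge1$, and $r(G)=t_*$. ∎

**Proof of Corollary 4.** Restricting to walks in the given component shows that $r(G)\le R(n,c)$. Proposition 11 and (1) give $R(n,c)\le c^{-1/n}$.

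The downweighted series dominates the non-backtracking series coefficientwise, which proves part 2. A non-backtracking walk of length $k$ has weight at least $\omega_0^{k-1}\min_e\omega(e)$, which proves part 3.

By Proposition 11, $R(n,c)$ is attained by an oriented digraph. With constant weights, this digraph attains the bound involving $R(n,c)$ in all three parts. ∎

## 5. The dense range

We need a lower bound on the number of short cycles. The following lemma is a counting version of the girth bound of Bermond, Germa, Heydemann and Sotteau [BGHS].

**Lemma 12.** Let $L\ge2$ be an integer. Let $f(m)$ be the number of intervals in $\{1,\dots,m\}$ with more than $L$ elements. A strong oriented digraph with $n$ vertices and cycle rank $c$ has at least $c-f(n)$ directed cycles of length at most $L$.

*Proof.* Call such cycles *short*. The claim holds for a single vertex. Suppose it holds for a strong induced subdigraph $U$ with $m<n$ vertices. We prove it for a larger one.

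Choose a path $w_1\dots w_h$ outside $U$, with $h\ge1$ minimal, such that $w_1$ receives an arc from $U$ and $w_h$ sends an arc to $U$. By minimality, only $w_1$ receives arcs from $U$, and only $w_h$ sends arcs to $U$. Also, all additional arcs among the $w_i$ point backward. Let $\beta$ be their number, and put
$$I=\{b\in U:b\to w_1\},\qquad O=\{a\in U:w_h\to a\}.$$
Adding the $w_i$ to $U$ increases the cycle rank by $|I|+|O|-1+\beta$. The backward arcs give at least $\beta-f(h)$ new short cycles.

Form a bipartite graph $\Gamma$ on disjoint copies of $O$ and $I$. Join $a\in O$ to $b\in I$ when $\operatorname{dist}_U(a,b)+h+1\le L$. Distinct edges of $\Gamma$ give distinct further short cycles. If $\Gamma$ has $\kappa$ components, it has at least $|I|+|O|-\kappa$ edges. It therefore suffices to prove
$$\kappa-1\le f(m+h)-f(m)-f(h). \tag{10}$$
The right side counts the pairs $(i,j)$ with $1\le i\le m$, $1\le j\le h$ and $i+j>L$.

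If $h\ge L$, there are at least $2m-1$ such pairs with $j\in\{h-1,h\}$. Since $\kappa\le2m$, (10) follows.

Now let $h<L$; we may assume $\kappa\ge2$. The two copies of any vertex of $I\cap O$ are adjacent in $\Gamma$. So each vertex of $U$ meets at most one component.

Choose $a\in O$ and $b\in I$ in different components, with $q=\operatorname{dist}_U(a,b)$ minimal. Then $q\ge L-h$. By minimality, any copy of an interior vertex of a shortest $a$–$b$ path lies in the component of $a$ or of $b$. Hence $\kappa\le m-(q-1)$, and $\kappa-1\le m+h-L$. The last number counts the pairs with $j=h$, so (10) holds. ∎

**Proof of Theorem 3.** Here $3\le\ell\le(n+1)/2$.

*Upper bound.* Take a staircase, which is oriented. Use the test vector $x_i=\mu^i$, where $\mu^\ell=\ell^2/\log\ell$. Since $\mu^\ell\ge\ell$, we have $1-1/\mu\ge(\log\ell)/(2\ell)$. All backward arcs have length at least $\ell$, so
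$$\rho(A)\le\mu+\sum_{k\ge\ell}\mu^{1-k}=\mu\Bigl(1+\frac{\mu^{-\ell}}{1-1/\mu}\Bigr)\le\mu\Bigl(1+\frac2\ell\Bigr).$$
Thus $R(n,c)^{-\ell}\le e^2\ell^2/\log\ell$.

*Lower bound.* By Proposition 11, it suffices to consider a strong oriented digraph with $n$ vertices and cycle rank $c$. Let $\rho=1/t$ be its spectral radius and $x$ its Perron vector. Since $\rho\ge1$, we may assume that $\ell$ is large, adjusting $C$ for the remaining values.

Put $j=\lceil\ell/\log\ell\rceil$ and $L=\ell+j$. For large $\ell$ we have $L\le3n/4$. The number of intervals in $\{1,\dots,n\}$ with more than $\ell$ elements is $K(K+1)/2<c$. By Lemma 12, the number of cycles of length at most $L$ is therefore at least
$$\sum_{k=\ell+1}^L(n-k+1)\ge \frac{jn}4 .$$

Consider the Markov chain with transition probability $tx_w/x_u$ on each arc $u\to w$. A directed cycle $Q$ through a vertex $v$ is a first-return trajectory to $v$ of probability $t^{|Q|}$. Hence $\sum_{Q\ni v}t^{|Q|}\le1$. Summing over $v$ gives
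$$\sum_Q|Q|\,t^{|Q|}\le n .$$
The function $k\mapsto kt^k$ is log-concave, so its minimum on $[1,L]$ is attained at an endpoint. We conclude that $\min(t,Lt^L)\le4/j$.

If $t\le4/j$, then $\rho\ge2$ for large $\ell$, and the bound follows. Otherwise
$$\rho^L\ge \frac{jL}4\ge M:=\frac{\ell^2}{4\log\ell}.$$
Since $M\le\ell^2$ and $j/L\le2/\log\ell$, we obtain $\rho^\ell\ge M^{1-j/L}\ge e^{-4}M$. ∎
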